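\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}

\begin{document}

\title{On the size of amicable tuples and odd perfect numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki (2018) proved that the product of the members of an anarchy harmonious
tuple, and in particular of a relatively prime amicable pair, is less than
\[
\frac{\pi^2}{6}\,2^{4^K-2\cdot2^K},
\]
where $K$ is the number of its distinct prime factors. We replace this bound by
\[
2^{c^K}
\]
with an absolute constant $c<4$. We obtain the same bound for odd perfect numbers,
lowering the base $4$ in the bounds of Heath-Brown and Nielsen, and a similar bound
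for all amicable pairs in terms of their greatest common divisor.
\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma(n)$ be the sum of the divisors of $n$ and let $\omega(n)$ be the number
of primes dividing $n$. Positive integers $M_1,\ldots,M_k$, where $k\ge2$, form an
\textit{amicable tuple} when every $\sigma(M_i)$ is equal to $M_1+\cdots+M_k$.
For $k=2$ and $M_1\ne M_2$ these are the classical \textit{amicable pairs}.

According to a conjecture of Gmelin, the members of an amicable pair $(M,N)$ always
have a common factor. Artjuhov~\cite{Artjuhov} and Borho~\cite{Borho} showed that
each value of $K=\omega(MN)$ admits at most finitely many exceptions, and
Pollack~\cite{Pollack} showed that these satisfy $MN<(2K)^{2^{K^2}}$.
Suzuki~\cite{Suzuki} sharpened this bound and extended it to the following tuples.

\begin{definition}
Let $k\ge2$. A tuple $(M_i)_{i=1}^k$ of positive integers is \textit{harmonious} if
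\[
\frac{M_1}{\sigma(M_1)}+\cdots+\frac{M_k}{\sigma(M_k)}=1.
\]
It is \textit{anarchy} if its members are distinct and $(M_i,M_j\sigma(M_j))=1$
whenever $i\ne j$.
\end{definition}

The main theorem of \cite{Suzuki} states that an anarchy harmonious tuple satisfies
\begin{equation}
\label{EQ:Suzuki}
M_1\cdots M_k<\frac{\pi^2}{6}\,2^{4^K-2\cdot2^K},\qquad K=\omega(M_1\cdots M_k).
\end{equation}
Our main result lowers the base $4$, uniformly in $k$.

\begin{theorem}
\label{Thm:main}
There is an effectively computable absolute constant $c<4$ such that every anarchy
harmonious tuple $(M_i)_{i=1}^k$ satisfies
\[
M_1\cdots M_k<2^{c^K},
\]
where $K=\omega(M_1\cdots M_k)$. For all sufficiently large $K$, one can take
$c=4-2^{-2^{36}}$.
\end{theorem}

This covers the amicable tuples whose members are coprime to each other and to their
sum, and so all relatively prime amicable pairs. For pairs we can also allow a common
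factor. In the next two theorems, $c<4$ and $C$ are again effectively computable
absolute constants.

\begin{theorem}
\label{Thm:amicable}
Every amicable pair $(M,N)$ with greatest common divisor $g$ satisfies
\[
MN<(2g)^{Cc^K},
\]
where $K=\omega(MN)$. If $g=1$, then $MN<2^{c^K}$.
\end{theorem}

The base $4$ in \eqref{EQ:Suzuki} is inherited from the theory of odd perfect
numbers. For an odd $N$ with $\sigma(N)=2N$ and $\omega(N)=K$,
Heath-Brown~\cite{HB} proved $N<4^{4^K}$. Refinements of his argument by
Cook~\cite{Cook}, Nielsen~\cite{Nielsen}, and Chen and Tang~\cite{Chen_Tang} led to
Nielsen's bound~\cite{Nielsen_New}
\begin{equation}
\label{EQ:Nielsen}
N<2^{(2^K-1)^2}.
\end{equation}
The product inequality behind these results has since been studied by
Stone~\cite{Stone} and Wallisch~\cite{Wallisch}. As far as we know, the base $4$ has
not previously been lowered in either problem.

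\begin{theorem}
\label{Thm:perfect}
Every odd perfect number $N$ satisfies
\[
N<2^{c^K},
\]
where $K=\omega(N)$. More generally, if $N>1$ is odd and $\sigma(N)/N=b/a$ with
positive integers $a,b$, then $N<(2b)^{Cc^K}$.
\end{theorem}

We deduce all three theorems from a result on the equation
\begin{equation}
\label{EQ:general}
b_1\frac{M_1}{\sigma(M_1)}+\cdots+b_k\frac{M_k}{\sigma(M_k)}=a,
\end{equation}
where now $k\ge1$ and $a,b_1,\ldots,b_k$ are positive integers.

\begin{definition}
\label{Def:nondegenerate}
A solution $(M_i)_{i=1}^k$ of \eqref{EQ:general} is \textit{non-degenerate} if the
$M_i$ are pairwise coprime, not all equal to $1$, and
\[
\sum_{i=1}^k b_i\frac{V_i}{\sigma(V_i)}
\prod_{\substack{p\in\mathcal S\\ p\mid M_i}}\left(1-\frac1p\right)\ne a
\]
for all divisors $V_i$ of $M_i$ with $(V_i,M_i/V_i)=1$ and every non-empty set
$\mathcal S$ of prime factors of $\prod_i(M_i/V_i)$.
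\end{definition}

\begin{theorem}
\label{Thm:general}
Let $\kappa=2^{-2^{36}}$. There is an effectively computable absolute constant $C_0$
such that every non-degenerate solution of \eqref{EQ:general} satisfies
\[
\log(M_1\cdots M_k)<C_0\,4^{(1-\kappa)K}\log(2Kb),
\]
where $K=\omega(M_1\cdots M_k)$ and $b=b_1+\cdots+b_k$.
\end{theorem}

Heath-Brown's method bounds, one after another, the $2K$ numbers $p$ and $p^{e+1}$,
where $p^e$ runs over the exact prime power divisors of $M_1\cdots M_k$. Each step at
most doubles the logarithm of their product, and this gives $4^K$. We use the fact
that every prime takes part in \emph{two} steps. A long run of steps which nearly
double produces rational numbers very close to $1$. The two occurrences of each prime
then force many approximate multiplicative relations between such numbers of very
different heights. Lemma~\ref{Lem:key} shows that there cannot be so many.

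That lemma is a many-variable statement in the spirit of the Thue--Siegel principle
(see \cite{Bombieri}). Its proof needs a form of Roth's lemma, which we obtain by the
intersection-theoretic method of Faltings' product theorem~\cite{Faltings}; compare
Evertse~\cite{Evertse} and Nakamaye~\cite{Nakamaye}. Our number of variables is
proportional to $K$, so we can afford to lose only a constant factor per variable.
The use of the group law of a torus is modelled on zero estimates such as
Philippon's~\cite{Philippon}. Apart from standard algebraic geometry, the proof of
Theorem~\ref{Thm:general} quotes two results: Siegel's lemma in the form of Bombieri
and Vaaler~\cite{BV}, and a height bound of Mart\'inez and Sombra~\cite{MS}.

The saving $\kappa$ is tiny and has not been optimized, so \eqref{EQ:Suzuki} and
\eqref{EQ:Nielsen} remain better for small $K$. The natural goal would be the base
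$2+o(1)$, that is, one doubling for each prime. We do not reach it. Because of the
hypothesis \eqref{EQ:L1} below, our argument can use only a small proportion of the
primes at a time.

\section{Notation}

We write $d\parallel n$ when $d\mid n$ and $(d,n/d)=1$, and $\ord_p$ for the $p$-adic
valuation. The absolute logarithmic Weil height is denoted by $h$. Let $\mathcal H$
be the space of finitely supported real sequences $\xi=(\xi_p)$ indexed by the
primes, with the norm $\|\xi\|=\sum_p|\xi_p|$. For $x\in\mathbb Q^\times$ we put
\[
[x]=(\ord_p(x)\log p)_p\in\mathcal H.
\]
Then $[xy]=[x]+[y]$ and $h(x)\ge\frac12\|[x]\|$, and $\|[a/b]\|\le\log|ab|$ for
non-zero integers $a,b$. For a vector, or for the coefficient vector of a Laurent
polynomial, $|\cdot|_1$ and $|\cdot|_\infty$ are the usual norms.

In Sections~\ref{Section:index} and~\ref{Section:key} we fix positive integers
$L_1\le\cdots\le L_n$, called \textit{weights}. The monomial
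$X^\tau=X_1^{\tau_1}\cdots X_n^{\tau_n}$ has weight $L\cdot\tau=\sum_jL_j\tau_j$, and
$\deg_L$ is the corresponding degree of a polynomial. For
$\tau\in\mathbb Z_{\ge0}^n$ and a Laurent polynomial $P=\sum_tc_tX^t$, let
\[
\partial_\tau P=\sum_tc_t\binom t\tau X^t,\qquad
\binom t\tau=\prod_{j=1}^n\binom{t_j}{\tau_j}.
\]
This is the usual partial derivative multiplied by $X^\tau/\tau!$. The
\textit{index} of $P$ at $z\in(\mathbb C^\times)^n$ is
\[
\ind_zP=\min\{L\cdot\tau:\partial_\tau P(z)\ne0\},
\]
with $\ind_z0=\infty$. The index is a valuation, and
$\ind_z\partial_\tau P\ge\ind_zP-L\cdot\tau$. A non-zero polynomial satisfies
$\ind_zP\le\deg_LP$. The polynomials $\binom t\tau$ with $L\cdot\tau<T$ span the
polynomials in $t$ of weighted degree less than $T$, so
\begin{equation}
\label{EQ:duality}
\ind_zP\ge T\iff\sum_tc_tz^tQ(t)=0\ \text{ for all $Q$ with $\deg_LQ<T$}.
\end{equation}
We write $\mathbf1=(1,\ldots,1)$. For a convex body $\mathcal B\subset\mathbb R^n$
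and $H>0$, we let
\[
\mathcal L_H(\mathcal B)=\operatorname{span}_{\mathbb C}
\{X^t:t\in\mathbb Z^n,\ (t_jL_j/H)_{j=1}^n\in\mathcal B\}.
\]

A partition of $\{1,\ldots,n\}$ into intervals, called \textit{blocks}, is
\textit{$A$-separated} if $L_{j'}\ge AL_j$ whenever $j'$ lies in a later block than
$j$. Subvarieties of a torus are understood to be closed.

\section{Lemmas on the index}
\label{Section:index}

We begin with a standard fact.

\begin{lemma}
\label{Lem:generate}
Let $Z\subset(\mathbb C^\times)^s$ be an irreducible subvariety on which no monomial
$X^t$ with $t\in\mathbb Z^s\setminus\{0\}$ is constant. If $r\ge s$, then the products
of $r$ points of $Z$ are Zariski dense in $(\mathbb C^\times)^s$.
\end{lemma}
\begin{proof}
After a translation, $\mathbf1\in Z$. Let $Z_i$ be the closure of the set of products
of $i$ points of $Z$. The varieties $Z_0\subset Z_1\subset\cdots$ are irreducible, so
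$Z_i=Z_{i+1}$ for some $i\le s$. Then $Z_iZ_i\subset Z_i$, and comparing dimensions
gives $zZ_i=Z_i$ for $z\in Z_i$. Thus $Z_i$ is an algebraic subgroup containing $Z$.
A proper algebraic subgroup lies in the kernel of a non-trivial monomial, so $Z_i$ is
the whole torus.
\end{proof}

The next lemma is our zero estimate.

\begin{lemma}
\label{Lem:zero}
Suppose that an $A$-separated partition is given. Let $Y\subset(\mathbb C^\times)^n$
be an irreducible subvariety whose projection to the coordinates of each single block
is dominant. Then for every non-zero polynomial $P$ there is $y\in Y$ with
\[
\ind_yP\le A^{-1}\deg_LP.
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the least ordinary multiplicity of $P$ at a point of $Y$. We may assume
$\nu\ge1$. Take a general point $y\in Y$. Then $Y$ is smooth at $y$, the multiplicity
of $P$ at $y$ is $\nu$, and the tangent space $\mathcal T\subset\mathbb C^n$ of $Y$
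at $y$ maps onto the coordinates of each block. Let $P_*$ be the homogeneous part of
ordinary degree $\nu$ of $P(y+X)$. The partial derivatives of $P$ of order $\nu-1$
vanish on $Y$, so those of $P_*$ are linear forms vanishing on $\mathcal T$. Hence the
derivative of $P_*$ in any direction of $\mathcal T$ is zero. In other words, $P_*$ is
a polynomial in the linear forms vanishing on $\mathcal T$.

For a basis $f_1,\ldots,f_d$ of the space of these forms, let $s_i$ and $s'_i$ be the
least and the greatest subscript of a variable occurring in $f_i$. Choose the basis
so that $\sum_i(s'_i-s_i)$ is minimal. Then the $s_i$ are distinct and the $s'_i$ are
distinct, since otherwise we could shorten one form by subtracting a multiple of
another. No $f_i$ is supported in a single block, by the property of $\mathcal T$.
Therefore $L_{s'_i}\ge AL_{s_i}$.

Write $P_*=\sum_ac_af_1^{a_1}\cdots f_d^{a_d}$. The parts of lowest weight of the
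$f_i$ are linearly independent linear forms, and so are the parts of highest weight.
Hence the least and the greatest weight of a monomial of $P_*$ are
\[
\min_{c_a\ne0}\sum_ia_iL_{s_i}\quad\text{and}\quad
\max_{c_a\ne0}\sum_ia_iL_{s'_i}.
\]
The first number is at least $\ind_yP$. The second is at most $\deg_LP$ and at least
$A$ times the first.
\end{proof}

We need the following special case of the arithmetic Bern\v stein--Ku\v snirenko
inequality.

\begin{lemma}[Mart\'inez and Sombra]
\label{Lem:MS}
Let $g_1,\ldots,g_d$ be Laurent polynomials in $d$ variables, with algebraic integer
coefficients and with exponents in a convex body $\Delta\subset\mathbb R^d$. Suppose
that $|g|_1\le e^\Theta$ for every Galois conjugate $g$ of every $g_i$. Let
$z\in(\mathbb C^\times)^d$ be an isolated common zero of multiplicity $\mathfrak m$.
If $t\in\mathbb Z^d$, $\rho>0$, and $\rho\Delta$ contains a translate of the segment
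$[0,t]$, then
\[
\mathfrak m\,h(z^t)\le d\cdot d!\,\rho\vol(\Delta)\,\Theta.
\]
\end{lemma}
\begin{proof}
We use Theorem~1.1 of \cite{MS}, in the form with mixed volumes displayed directly
after it, over a number field containing the coefficients. As the metrized divisor we
take the pull-back under $z\mapsto(1:z^t)$ of the point at infinity of $\mathbb P^1$
with its canonical metric. Its polytope is $[0,t]$, its roof functions vanish, and
its height function is $h(z^t)\ge0$. We obtain
\[
\mathfrak m\,h(z^t)\le\sum_{i=1}^d
\MV([0,t],\Delta_1,\ldots,\Delta_{i-1},\Delta_{i+1},\ldots,\Delta_d)\,\ell(g_i),
\]
where $\Delta_i$ is the Newton polytope of $g_i$ and $\ell(g_i)\le\Theta$ is its
logarithmic length. By monotonicity, each mixed volume is at most
$\MV(\rho\Delta,\Delta,\ldots,\Delta)=d!\,\rho\vol(\Delta)$.
\end{proof}

The last lemma of this section takes the place of Roth's lemma. We cut out a
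subvariety of codimension $d$ by equations of indices at least $H,2H,\ldots,dH$, so
that the multiplicity cancels the factor $d!$ in Lemma~\ref{Lem:MS}.

\begin{lemma}
\label{Lem:Roth}
Let $\mathcal B\subset\mathbb R^n$ be a convex body, let
$\mathcal C=\mathcal B+[0,1]^n$ have volume at most $\Omega$, and let $\theta>0$. Let
$H$ be sufficiently large in terms of $\mathcal C$, $\theta$ and the weights. Suppose
that $w\in(\mathbb Q^\times)^n$ and that $\mathcal P$ is a non-empty set of non-zero
elements of $\mathcal L_H(\mathcal C)$ with integer coefficients such that
\[
\partial_\tau P(w)=0,\qquad|\partial_\tau P|_1\le e^{\theta H}
\qquad(P\in\mathcal P,\ L\cdot\tau\le2nH).
\]
Then there is an irreducible subvariety $Z\subset(\mathbb C^\times)^n$ through $w$
such that
\begin{enumerate}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}
\item $\ind_zP>nH$ for all $z\in Z$ and $P\in\mathcal P$,
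\item if $t\in\mathbb Z^n$ and $X^t$ is constant on $Z$, then
$h(w^t)\le2n\Omega\theta\max_j|t_j|L_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an integer $0\le s\le2n$, let $W_s\subset(\mathbb C^\times)^n$ be the set of
common zeros of
\[
\mathcal G_s=\{\partial_\tau P:P\in\mathcal P,\ L\cdot\tau\le sH\}.
\]
It contains $w$. Let $d(s)$ be the least codimension of a component of $W_s$ through
$w$, so that $1\le d(s)\le n$. Let $s_0$ be the least $s$ at which $s-d(s)$ is
maximal, and put $d=d(s_0)$. Then $s_0-d\ge2n-d(2n)\ge n$. Let $Z$ be a component of
$W_{s_0}$ through $w$ of codimension $d$. It satisfies (i).

For $1\le i\le d$ put $s_i=s_0-d+i-1$. Since $0\le s_i<s_0$, we have
$s_i-d(s_i)\le s_0-d-1$, that is,
\begin{equation}
\label{EQ:codim}
d(s_i)\ge i.
\end{equation}
We choose integral linear combinations $f_i$ of $\mathcal G_{s_i}$ successively, so
that all components of $\{f_1=\cdots=f_i=0\}$ through $w$ have codimension $i$.
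Suppose that $f_1,\ldots,f_{i-1}$ have been chosen. By B\'ezout's inequality, the
number $R$ of components of their zero set through $w$ is $O(H^n)$. By
\eqref{EQ:codim}, for each of these components we can pick an element of
$\mathcal G_{s_i}$ which does not vanish identically on it. Since $R$ proper
subspaces of $\mathbb C^R$ cannot cover $\{0,\ldots,R\}^R$, some combination $f_i$ of
these $R$ elements with coefficients in $\{0,\ldots,R\}$ vanishes identically on none
of the components. This $f_i$ has the required property, and
\[
|f_i|_1\le R^2e^{\theta H}\le e^{2\theta H}.
\]
It follows that $Z$ is a component of $\{f_1=\cdots=f_d=0\}$. Moreover,
\begin{equation}
\label{EQ:index_fi}
\ind_zf_i\ge(s_0-s_i)H=(d-i+1)H\qquad(z\in Z).
\end{equation}

Choose a set $J$ of $n-d$ coordinates which are algebraically independent on $Z$, and
let $I$ be its complement. A general point of $Z$ lies on no other component of
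$\{f_1=\cdots=f_d=0\}$ and is isolated in its fibre of $Z\to(\mathbb C^\times)^J$.
Torsion points are Zariski dense in $(\mathbb C^\times)^J$, so there is such a point
$z$ for which all $z_j$ with $j\in J$ are roots of unity. Let $g_i$ be obtained from
$f_i$ by substituting $X_j=z_j$ for $j\in J$. Then $(z_j)_{j\in I}$ is an isolated
common zero of $g_1,\ldots,g_d$. Let $\mathfrak m$ be its multiplicity.

The substitution $X_j=z_j+Y_j^{L_j}$ for $j\in I$ multiplies the multiplicity by
$\prod_{j\in I}L_j$. By \eqref{EQ:index_fi}, it turns $g_i$ into a power series of
order at least $(d-i+1)H$. An intersection multiplicity is at least the product of
the orders of the equations \cite[\S12.4]{Fulton}, so
\[
\mathfrak m\ge d!\prod_{j\in I}\frac H{L_j}.
\]

The exponents of the $g_i$ lie in
$\Delta=\{(Hx_j/L_j)_{j\in I}:x\in\mathcal C\}$. Every non-empty fibre of the
projection $\mathcal C\to\mathbb R^I$ contains a unit cube of $\mathbb R^J$, so
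\[
\vol(\Delta)\le\Omega\prod_{j\in I}\frac H{L_j}.
\]
Now let $X^t$ be constant on $Z$, with $t\ne0$, and put $\rho=\max_j|t_j|L_j/H$.
Since $\Delta$ contains a box with sides $H/L_j$, the body $\rho\Delta$ contains a
translate of $[0,(t_j)_{j\in I}]$. Also $w^t=z^t$ differs from
$\prod_{j\in I}z_j^{t_j}$ by a root of unity. Lemma~\ref{Lem:MS} with
$\Theta=2\theta H$ gives $h(w^t)\le2d\rho\Omega\theta H$, which proves (ii).
\end{proof}

\section{The lemma on Diophantine inequalities}
\label{Section:key}

In this section we bound the number of approximate multiplicative relations between
rational numbers close to $1$. Given positive rationals $w_1,\ldots,w_n$, we define
\[
\phi(x)=\sum_{j=1}^nx_j\frac{[w_j]}{L_j}\in\mathcal H,\qquad
\eta(\mathcal X)=\sum_p\max_{x\in\mathcal X}|\phi(x)_p|
\]
for $x\in\mathbb R^n$ and for non-empty compact $\mathcal X\subset\mathbb R^n$. Note
that $\eta(\conv\mathcal X)=\eta(\mathcal X)$ and
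$\eta(\mathcal X+\mathcal X')\le\eta(\mathcal X)+\eta(\mathcal X')$.

\begin{lemma}
\label{Lem:key}
Let $A\ge1$ and $0<\mu\le1$, and let $r$ be a positive integer. Suppose that an
$A$-separated partition into blocks of size at most $r$ is given, and that
\begin{gather}
\label{EQ:L1}
L_1\ge A\mu^{-1}(200r)^{3n},\\
\label{EQ:close}
|\log w_j|\le e^{-L_j},\qquad\|[w_j]\|\le5L_j\qquad(1\le j\le n),\\
\label{EQ:independent}
\|\phi(x)\|\ge\mu|x|_\infty\quad\text{for every $x$ supported in a single block}.
\end{gather}
Let $\mathcal X\subset[-A,A]^n$ be a non-empty finite set such that
$\eta(\mathcal X)\le n$ and $|x-x'|_\infty\ge1$ for all distinct
$x,x'\in\mathcal X$. Then
\[
|\mathcal X|<(100r)^n.
\]
\end{lemma}
\begin{proof}
Assume that $|\mathcal X|\ge(100r)^n$. The cubes $x+[0,1]^n$ with $x\in\mathcal X$
have disjoint interiors. By continuity, there is $\beta\in[0,1]$ such that
\[
\mathcal B=\beta\conv\mathcal X+[0,1]^n
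\]
has volume exactly $(100r)^n$. Put $\mathcal C=\mathcal B+[0,1]^n$. This body lies in
a translate of $2\mathcal B$, and $\eta([0,1]^n)\le5n$ by \eqref{EQ:close}. Hence
\[
\vol(\mathcal C)\le\Omega:=(200r)^n,\qquad\eta(\mathcal C)\le11n,\qquad
\mathcal C\subset[-3A,3A]^n.
\]
We let $H$ be sufficiently large in terms of all the other data, and put
\[
T=15nH,\qquad D=\prod_{j=1}^n\frac H{L_j},\qquad
\gamma=\frac{15An}{L_1},\qquad\theta=3\Omega\gamma.
\]
By \eqref{EQ:L1} and $\Omega>180n^2$,
\begin{equation}
\label{EQ:theta}
2n\Omega\theta\le90\mu n^2/\Omega<\mu/2,\qquad
\text{and in particular}\quad\gamma+\theta<1.
\end{equation}
If $X^t\in\mathcal L_H(\mathcal C)$ and $L\cdot\tau\le T$, then
$|t|_1\le3AnH/L_1$ and $|\tau|_1\le15nH/L_1$, so
\begin{equation}
\label{EQ:binomial}
e^{|t|_1}\le e^{\gamma H},\qquad
\left|\binom t\tau\right|\le2^{|t|_1+|\tau|_1}\le e^{\gamma H}.
\end{equation}

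We first construct the auxiliary polynomials. The dimension of
$\mathcal L_H(\mathcal B)$ is asymptotic to $(100r)^nD$. The number of $\tau$ with
$L\cdot\tau<(r+1)T$ is asymptotic to
\[
\frac{(15(r+1)n)^n}{n!}D\le(30er)^nD.
\]
As $30e<100$, there is a non-zero $P_1\in\mathcal L_H(\mathcal B)$ with
\begin{equation}
\label{EQ:P1}
\ind_{\mathbf1}P_1\ge(r+1)T.
\end{equation}
Let $\mathcal V\subset\mathcal L_H(\mathcal B)$ and
$\mathcal V'\subset\mathcal L_H(\mathcal C)$ be the subspaces defined by
$\ind_{\mathbf1}P\ge T$. Both contain $P_1$.

By Bombieri and Vaaler \cite[Theorem~2]{BV}, the kernel of an integer matrix
$\mathsf M$ with independent rows, if non-zero, has a basis of integer vectors whose
maximum norms have product at most $\det(\mathsf M\mathsf M^{\mathsf T})^{1/2}$. We
apply this to a maximal independent set of the equations
$\partial_\tau P(\mathbf1)=0$ defining $\mathcal V'$. The number of unknowns is
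$D'=\dim\mathcal L_H(\mathcal C)\le(\Omega+o(1))D$. By \eqref{EQ:binomial} and
Hadamard's inequality, $\mathcal V'$ has a basis with integer coefficients such that
\[
\sum_{P\text{ in the basis}}\log|P|_\infty\le D'(\gamma H+\log D')<2\Omega\gamma HD.
\]
Let $\mathcal P$ consist of the basis elements with
$\log|P|_\infty\le2\Omega\gamma H$. Its span has codimension less than $D$ in
$\mathcal V'$. If $0\ne P_0\in\mathcal V$, then $P_0\mathcal L_H([0,1]^n)$ is a
subspace of $\mathcal V'$ of dimension greater than $D$. Hence the span of
$\mathcal P$ contains $P_0Q$ for some non-zero polynomial $Q$ with $\deg_LQ\le nH$.
In particular $\mathcal P$ is non-empty. Since $Q$ has index at most $nH$ at every
point, we also see that
\begin{equation}
\label{EQ:transfer}
\ind_zP>nH\ \text{ for all }P\in\mathcal P
\quad\Longrightarrow\quad
P_0(z)=0\ \text{ for all }P_0\in\mathcal V.
\end{equation}

We next check the hypotheses of Lemma~\ref{Lem:Roth} at $w=(w_1,\ldots,w_n)$. Let
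$P\in\mathcal P$ and $L\cdot\tau\le2nH$, and write $\partial_\tau P=\sum_tc_tX^t$.
The $c_t$ are integers, and by \eqref{EQ:binomial},
\[
|\partial_\tau P|_1\le D'e^{(2\Omega+1)\gamma H}\le e^{\theta H}.
\]
Since $\ind_{\mathbf1}\partial_\tau P\ge13nH$, we have $\sum_tc_tt^\nu=0$ for
$L\cdot\nu<13nH$ by \eqref{EQ:duality}. We expand $w^t=\exp(\sum_jt_j\log w_j)$ and
use \eqref{EQ:close} and \eqref{EQ:binomial} to get
\[
|\partial_\tau P(w)|
\le\sum_t|c_t|\sum_{L\cdot\nu\ge13nH}\frac{|t^\nu|}{\nu!}e^{-L\cdot\nu}
\le e^{(\theta+\gamma-13n)H}<e^{-11nH}.
\]
On the other hand, $[w^t]=H\phi(x)$ with $x=(t_jL_j/H)_j\in\mathcal C$. So the
numbers $w^t$ occurring here have a common denominator at most
$e^{H\eta(\mathcal C)}\le e^{11nH}$. Therefore $\partial_\tau P(w)=0$.

Let $Z$ be the variety given by Lemma~\ref{Lem:Roth}. If $t\in\mathbb Z^n$ is
non-zero and supported in a single block, then \eqref{EQ:independent} gives
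\[
h(w^t)\ge\tfrac12\|[w^t]\|\ge\tfrac12\mu\max_j|t_j|L_j.
\]
By \eqref{EQ:theta} and (ii) of Lemma~\ref{Lem:Roth}, such a monomial $X^t$ is not
constant on $Z$. Let $Y$ be the closure of the set of products of $r$ points of $Z$.
It is irreducible, and by Lemma~\ref{Lem:generate} its projection to each block is
dominant.

Finally, we show that $P_1$ has a large index along $Y$. Let $z\in Z$. By (i) of
Lemma~\ref{Lem:Roth} and \eqref{EQ:transfer}, evaluation at $z$ vanishes on
$\mathcal V$. So it is a linear combination of the equations defining $\mathcal V$.
This means that there is a polynomial $Q_z$ with $\deg_LQ_z<T$ such that
\[
z^t=Q_z(t)\qquad\text{whenever }X^t\in\mathcal L_H(\mathcal B).
\]
Write $P_1=\sum_tc'_tX^t$. If $y=z_1\cdots z_r$ with $z_1,\ldots,z_r\in Z$, and if
$\deg_LQ<T$, then
\[
\sum_tc'_ty^tQ(t)=\sum_tc'_tQ_{z_1}(t)\cdots Q_{z_r}(t)Q(t)=0
\]
by \eqref{EQ:P1} and \eqref{EQ:duality}. Thus $\ind_yP_1\ge T$ for these $y$, and
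hence for all $y\in Y$. But $\mathcal B\subset[-A,A+1]^n$, so a monomial multiple of
$P_1$ is a polynomial of weighted degree at most $3AnH$. Lemma~\ref{Lem:zero} now
gives $T\le3nH$, a contradiction.
\end{proof}

\section{Lemmas on the truncated equations}
\label{Section:truncated}

Throughout this section we fix a non-degenerate solution of \eqref{EQ:general}, with
$K$ and $b$ as in Theorem~\ref{Thm:general}. We first recall the doubling argument of
\cite{HB} and \cite{Suzuki} in a rough form which suffices for us.

Let $y_1<\cdots<y_{2K}$ be the numbers $p$ and $p^{e+1}$, where
$p^e\parallel M_1\cdots M_k$ and $e\ge1$. We call $\{j,j'\}$ a \textit{link} if
$j\neq j'$ and $y_j$, $y_{j'}$ are powers of the same prime. The $K$ links partition
$\{1,\ldots,2K\}$. Let $M_{i(j)}$ be the member divisible by the prime underlying
$y_j$, and put
\[
u_j=\frac{y_j-1}{y_j}\ \text{ if $y_j$ is prime},\qquad
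u_j=\frac{y_j}{y_j-1}\ \text{ otherwise}.
\]
The product of the two $u_j$ belonging to $p$ is $p^e/\sigma(p^e)$. Let $B=2Kb$. For
$0\le j\le2K$, let $D_j$ be the product of the denominators of $u_1,\ldots,u_j$, and
put
\begin{gather*}
\alpha_i(j)=b_i\prod_{\substack{\nu\le j\\ i(\nu)=i}}u_\nu,\qquad
\delta_j=\sum_{i=1}^k\alpha_i(j)-a,\\
E_j=D_j\delta_j\in\mathbb Z,\qquad\ell_j=\log(By_1\cdots y_j).
\end{gather*}
For $j\ge1$, let $\beta_j$ be the larger of $\alpha_{i(j)}(j-1)$ and
$\alpha_{i(j)}(j)$. For both types of $u_j$,
\begin{equation}
\label{EQ:difference}
|\delta_{j-1}-\delta_j|=\beta_j/y_j.
\end{equation}

\begin{lemma}
\label{Lem:doubling}
For $1\le j\le2K$ we have
\[
\frac1{By_j}\le|\delta_{j-1}-\delta_j|\le\frac B{y_j},\qquad
|\delta_{j-1}|\le\frac B{y_j},\qquad
1\le|E_{j-1}|\le\frac{e^{\ell_{j-1}}}{y_j}.
\]
In particular, $\log y_j\le\ell_{j-1}$ and $\ell_j\le2\ell_{j-1}$.
\end{lemma}
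\begin{proof}
Since $p$ precedes $p^{e+1}$, each prime contributes to $\alpha_i(j)$ a factor between
$1-1/p$ and $1$. Hence $1/(K+1)\le\beta_j\le b$. The first two estimates follow from
\eqref{EQ:difference} and $\delta_{2K}=0$, and they imply the upper bound for
$|E_{j-1}|$.

The sum $\sum_i\alpha_i(j-1)$ has the form in Definition~\ref{Def:nondegenerate},
where $\mathcal S$ consists of the primes with exactly one power among
$y_1,\ldots,y_{j-1}$. If $\mathcal S$ is non-empty, then $\delta_{j-1}\ne0$ by
non-degeneracy. If $\mathcal S$ is empty, then $\delta_{j-1}>0$ because $V_i\ne M_i$
for some $i$. Thus $|E_{j-1}|\ge1$.
\end{proof}

This gives $\ell_{2K}\le4^K\ell_0$. We now study the case in which this bound is
nearly attained. Put
\[
\lambda=2^{32},\qquad\varepsilon=2^{-12\lambda},\qquad\mu=2^{-5\lambda},\qquad
q=\lambda^{-1/2},
\]
and note that $\kappa=2^{-16\lambda}$. For the rest of this section we assume that
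$K$ exceeds a sufficiently large absolute constant and that
\begin{equation}
\label{EQ:assumption}
\ell_{2K}>4^{(1-\kappa)K}\ell_0.
\end{equation}
By Lemma~\ref{Lem:doubling}, we then have
\begin{equation}
\label{EQ:large}
\ell_j\ge2^{j-2\kappa K}\ell_0\ge2^{K/20}\ell_0\qquad(K/10\le j\le2K).
\end{equation}

We call $j$ \textit{regular} if $\log y_j\ge(1-\varepsilon)\ell_{j-1}$. For regular
$j$,
\begin{equation}
\label{EQ:regular}
\ell_j\ge(2-\varepsilon)\ell_{j-1},\qquad\log|E_{j-1}|\le\varepsilon\ell_{j-1}.
\end{equation}
By an \textit{interval} we now mean one of the $\lfloor2K/\lambda\rfloor$ sets of
integers $I=(s,s+\lambda]\subset[1,2K]$ with $\lambda\mid s$, and we write
$I^*=(s-\lambda,s+\lambda]$. The interval $I$ is \textit{good} if every integer $j$
with $s-9\lambda<j\le s+\lambda+1$ lies in $[K/10+1,2K]$ and is regular. A link is
\textit{good} if both of its elements lie in good intervals.

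\begin{lemma}
\label{Lem:links}
There are at least $4K/5$ good links. Every good link $\{j,j'\}$ satisfies
$|j-j'|>11\lambda$.
\end{lemma}
\begin{proof}
If $j$ is not regular, then $\ell_j\le2e^{-\varepsilon/2}\ell_{j-1}$. By
\eqref{EQ:assumption}, there are at most
$3\kappa K/\varepsilon=3\cdot2^{-4\lambda}K$ such $j$. Each of them prevents at most
$11$ intervals from being good. Hence the number of indices outside the good
intervals is at most
\[
K/10+33\lambda2^{-4\lambda}K+O(\lambda)\le K/5.
\]
This proves the first assertion.

Let $\{j,j'\}$ be a good link, with $y_j=p$ and $y_{j'}=p^{e+1}$. The integers
$D_{j'}a$ and $D_{j'}\alpha_i(j')$ with $i\ne i(j)$ are multiples of the denominator
$p$ of $u_j$. The integer $D_{j'}\alpha_{i(j)}(j')$ is a multiple of the numerator
$p^{e+1}$ of $u_{j'}$. Hence $p$ divides the non-zero integer $E_{j'}$. Since $j$ and
$j'+1$ are regular,
\[
\log p\le\varepsilon\ell_{j'}\le\varepsilon2^{j'-j+1}\ell_{j-1}
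\le\varepsilon2^{j'-j+2}\log p.
\]
Thus $j'-j\ge12\lambda-2$.
\end{proof}

We next find a sparse family of intervals which contains many links.

\begin{lemma}
\label{Lem:sparse}
There is a family $\mathcal I$ of at most $2qK/\lambda$ good intervals, with left
endpoints at least $10\lambda$ apart, whose union contains at least $K/(2\lambda)$
links.
\end{lemma}
\begin{proof}
Choose a set of $\lfloor q\lfloor2K/\lambda\rfloor\rfloor$ intervals uniformly at
random. Let $\mathcal I$ consist of those chosen good intervals for which none of the
nine preceding intervals is chosen. By Lemma~\ref{Lem:links}, the elements of a good
link lie in two distinct intervals, neither of which is among the nine preceding the
other. The probability that both belong to $\mathcal I$ is therefore at least
$q^2-18q^3-O(1/K)$. So the expected number of links in the union of $\mathcal I$ is
at least
\[
\tfrac45K(q^2-18q^3)-O(1)\ge\tfrac12q^2K=K/(2\lambda).\qedhere
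\]
\end{proof}

Let $\mathbf e_j=[y_j]/\log y_j$. This is the unit vector of $\mathcal H$ at the prime
underlying $y_j$, so the two elements of a link have the same vector. The next lemma
expresses the differences of these vectors within a good interval through rational
numbers close to $1$.

\begin{lemma}
\label{Lem:local}
Let $I=(s,s+\lambda]$ be a good interval. There are positive rationals
$w_1,\ldots,w_d$ with $1\le d\le4\lambda$, and weights $L_1\le\cdots\le L_d$ taken
from $\{\lfloor\ell_{j-1}/2\rfloor:j\in I^*\}$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}
\item They satisfy \eqref{EQ:close}, and the associated map $\phi$ satisfies
$\|\phi(x)\|\ge\mu|x|_\infty$ for all $x\in\mathbb R^d$.
\item For each $j\in I$ there are $\psi_j\in\mathbb R^d$ and
$\mathbf r_j\in\mathcal H$ with
\[
\phi(\psi_j)=\mathbf e_j-\mathbf e_{s+1}+\mathbf r_j,\qquad
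|\psi_j|_\infty\le\lambda2^{4\lambda},\qquad
\|\mathbf r_j\|\le10\lambda2^{-\lambda}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\in I^*$ put $\Lambda_j=\lfloor\ell_{j-1}/2\rfloor$ and
\begin{equation}
\label{EQ:v}
v_j=\frac{\delta_{j-1}}{\delta_{j-1}-\delta_j}
=\pm\frac{E_{j-1}y_j}{D_{j-1}\beta_j}.
\end{equation}
We give $u_j$ and $v_j$ the weight $\Lambda_j$, and we shall select the $w$'s from
these $4\lambda$ numbers. Since $j$ and $j+1$ are regular, Lemma~\ref{Lem:doubling}
gives
\[
|u_j-1|\le2e^{-(1-\varepsilon)\ell_{j-1}},\qquad
|v_j-1|\le\frac{B^2y_j}{y_{j+1}}\le e^{2\ell_0-(1-3\varepsilon)\ell_{j-1}}.
\]
By \eqref{EQ:large}, it follows that $v_j>0$ and that $|\log u_j|$ and $|\log v_j|$
are at most $e^{-\Lambda_j}$. The number $v_j$ is the quotient of the integers
$D_j\delta_{j-1}$ and $D_j(\delta_{j-1}-\delta_j)$, whose absolute values are at most
$e^{\ell_{j-1}}$. Also $y_j\le e^{\ell_{j-1}}$. So $\|[u_j]\|$ and $\|[v_j]\|$ are at
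most $2\ell_{j-1}\le5\Lambda_j$. Thus all $4\lambda$ numbers satisfy
\eqref{EQ:close}.

Now let $j,j+1\in I$. We have $D_j/D_{j-1}=y_ju_j^{-\chi}$ with $\chi\in\{0,1\}$, so
\eqref{EQ:v} gives
\begin{equation}
\label{EQ:relation}
[y_{j+1}]-2[y_j]=[v_{j+1}]-[v_j]-\chi[u_j]+[\beta_{j+1}]-[\beta_j]+[E_{j-1}]-[E_j].
\end{equation}
Each of $\beta_j$ and $\beta_{j+1}$ is some $\alpha_i(s-\lambda)$ times a product of
distinct $u_\nu$ with $s-\lambda<\nu\le j+1$. By \eqref{EQ:regular},
\[
\|[\alpha_i(s-\lambda)]\|\le2\ell_{s-\lambda}
\le2(2-\varepsilon)^{-\lambda}\ell_j\le4\cdot2^{-\lambda}\ell_j,\qquad
\|[E_{j-1}]-[E_j]\|\le2\varepsilon\ell_j.
\]
We divide \eqref{EQ:relation} by $\ell_j$. Both $(\log y_{j+1})/\ell_j$ and
$2(\log y_j)/\ell_j$ lie in $[1-\varepsilon,1]$, and $2\Lambda_\nu\le\ell_j$ for
$\nu\le j+1$. Therefore $\mathbf e_{j+1}-\mathbf e_j$ is within distance
$8\cdot2^{-\lambda}+4\varepsilon\le9\cdot2^{-\lambda}$ of a linear combination, with
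coefficients in $[-1,1]$, of the list of vectors
\[
[u_\nu]/\Lambda_\nu,\quad[v_\nu]/\Lambda_\nu\qquad(\nu\in I^*).
\]

We now shorten this list. Suppose that some combination of the list, with coefficient
vector $x$ satisfying $|x|_\infty=1$, has norm less than $\mu$. Then we delete a
vector whose coefficient is $\pm1$. If another combination has coefficients bounded
by $G$, we can eliminate the deleted vector from it by subtracting a multiple of $x$.
The new coefficients are bounded by $2G$, and the value changes by at most $G\mu$.

This process stops after at most $4\lambda$ deletions. Let $w_1,\ldots,w_d$ be the
numbers which remain, ordered by weight. They satisfy (i). Each
$\mathbf e_{j+1}-\mathbf e_j$ with $j,j+1\in I$ is within distance
$9\cdot2^{-\lambda}+2^{4\lambda}\mu=10\cdot2^{-\lambda}$ of some $\phi(x)$ with
$|x|_\infty\le2^{4\lambda}$. Summing these relations gives (ii). Finally $d\ge1$,
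because $\|\mathbf e_{j+1}-\mathbf e_j\|=2$ by Lemma~\ref{Lem:links}.
\end{proof}

\section{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{Thm:general}]
We keep the notation of Section~\ref{Section:truncated}. We have
$\log(M_1\cdots M_k)<\ell_{2K}\le4^K\ell_0$, which settles the case of bounded $K$.
So it suffices to show that \eqref{EQ:assumption} is impossible for large $K$.

Assume \eqref{EQ:assumption}. Let $\mathcal I$ be the family of
Lemma~\ref{Lem:sparse}, and let $m=|\mathcal I|$. We apply Lemma~\ref{Lem:local} to
each $I\in\mathcal I$ and concatenate the results in increasing order. This gives
rationals $w_1,\ldots,w_n$ with weights $L_1,\ldots,L_n$, divided into $m$ blocks of
size at most $r=4\lambda$. We regard each $\psi_j$ as a vector of $\mathbb R^n$
supported in the corresponding block. Since $m\le n\le4\lambda m\le8qK$,
\begin{equation}
\label{EQ:loss}
\log_2\bigl((200r)^{3n}\bigr)\le24qK\log_2(800\lambda)
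\le\frac{24\cdot42}{2^{16}}K<\frac K{50}.
\end{equation}

Put $A=2^{5\lambda}$. Let $I=(s,s+\lambda]\in\mathcal I$. The weights of its block are
at least $\lfloor\ell_{s-\lambda}/2\rfloor$, while those of the earlier blocks are at
most $\ell_{s-9\lambda}/2$. As $I$ is good,
$\ell_{s-\lambda}\ge(2-\varepsilon)^{8\lambda}\ell_{s-9\lambda}$. Hence the partition
is $A$-separated. The condition \eqref{EQ:L1} follows from \eqref{EQ:large} and
\eqref{EQ:loss} when $K$ is large. The conditions \eqref{EQ:close} and
\eqref{EQ:independent} hold by Lemma~\ref{Lem:local}.

It remains to construct the set $\mathcal X$. Let $U$ be the union of $\mathcal I$.
By a \textit{flow} we mean a family of integers $f=(f_j)_{j\in U}$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $f_j+f_{j'}=0$ for each link $\{j,j'\}\subset U$, and $f_j=0$ if $j$ lies in no
such link,
\item $\sum_{j\in I}f_j=0$ for each $I\in\mathcal I$.
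\end{enumerate}
Let $F=2^{\lambda/2}$, and let $m'\ge K/(2\lambda)$ be the number of links in $U$.
There are $F^{m'}$ families which satisfy (a) and have $0\le f_j<F$ at the smaller
element of each link. On these families, each of the $m$ sums in (b) takes at most
$\lambda F$ values. So at least $F^{m'}(\lambda F)^{-m}$ of them have the same sums.
Subtracting a fixed one from each, we obtain a set $\mathcal F$ of flows with
$|f|_\infty\le F$ and
\begin{equation}
\label{EQ:gain}
\log_2|\mathcal F|\ge\frac{\lambda m'}2-\lambda m\ge\frac K4-2qK\ge\frac K5.
\end{equation}

For a flow $f$ put
\[
x(f)=40\lambda\sum_{j\in U}f_j\psi_j\in\mathbb R^n,
\]
and let $\mathcal X=\{x(f):f\in\mathcal F\}$. For $f\in\mathcal F$ we have
$|x(f)|_\infty\le40\lambda^3F2^{4\lambda}\le A$. Let $x_I(f)$ be the part of $x(f)$
in the block of $I$. By (b) and Lemma~\ref{Lem:local},
\begin{equation}
\label{EQ:block}
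\phi(x_I(f))=40\lambda\sum_{j\in I}f_j(\mathbf e_j+\mathbf r_j).
\end{equation}
When we sum over $I\in\mathcal I$, the vectors $\mathbf e_j$ cancel in pairs by (a).
Hence
\[
\eta(\mathcal X)\le40\lambda F\sum_{j\in U}\|\mathbf r_j\|
\le400\lambda^32^{-\lambda/2}m\le n.
\]

Next let $f$ be any non-zero flow, and choose $I\in\mathcal I$ on which it is
non-zero. By Lemma~\ref{Lem:links}, the vectors $\mathbf e_j$ with $j\in I$ belong to
distinct primes. Since $\|\mathbf r_j\|\le1/2$, the norm of \eqref{EQ:block} is at
least $20\lambda$. By \eqref{EQ:close}, it is at most
$5r|x(f)|_\infty=20\lambda|x(f)|_\infty$. Therefore $|x(f)|_\infty\ge1$. Applying this
to differences of flows, we see that $|\mathcal X|=|\mathcal F|$ and that the points
of $\mathcal X$ are at mutual distance at least $1$.

Thus Lemma~\ref{Lem:key} applies. With \eqref{EQ:loss} and \eqref{EQ:gain} it gives
\[
2^{K/5}\le|\mathcal X|<(100r)^n<2^{K/50},
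\]
which is absurd. All the lower bounds imposed on $K$ were effective, and so $C_0$ is
effective.
\end{proof}

In the remaining proofs we use that $4^{1-\kappa}<4-\kappa$.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
An anarchy harmonious tuple solves \eqref{EQ:general} with $a=b_1=\cdots=b_k=1$. Its
members are pairwise coprime and greater than $1$, so $b=k\le K$. It is
non-degenerate by Suzuki's divisibility lemma~\cite{Suzuki}, whose argument we
recall. In Definition~\ref{Def:nondegenerate}, let $P$ be the largest prime of
$\mathcal S$, say $P\mid M_1$. Then $P$ divides neither $V_1$ nor any $p-1$ with
$p\in\mathcal S$, so the first summand has $\ord_P<0$. For $i\ne1$ we have
$\sigma(V_i)\mid\sigma(M_i)$ and $P\nmid M_i\sigma(M_i)$, so the other summands have
$\ord_P\ge0$. Hence the sum is not $1$.

Theorem~\ref{Thm:general} now gives
\[
\log_2(M_1\cdots M_k)<C_04^{(1-\kappa)K}\log_2(2K^2)<(4-\kappa)^K
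\]
for $K\ge K_0$, where $K_0$ is an effective absolute constant. For $K<K_0$, the bound
\eqref{EQ:Suzuki} gives $\log_2(M_1\cdots M_k)<4^K-1$. So it is enough to choose
$c\in[4-\kappa,4)$ with $c^K\ge4^K-1$ for these finitely many $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:amicable}]
The case $g=1$ is contained in Theorem~\ref{Thm:main}. In general, write $M=G_1M_1$
and $N=G_2M_2$. Here $M_1$ is the product of the $p^e\parallel M$ with
$\ord_pM>\ord_pN$, and $M_2$ is the product of the $p^e\parallel N$ with
$\ord_pN>\ord_pM$. Then $G_i\mid g$ and $(G_i,M_i)=(M_1,M_2)=1$. Also $M_1M_2>1$,
since $M\ne N$. We have
\[
\frac{G_1}{\sigma(G_1)}\frac{M_1}{\sigma(M_1)}
+\frac{G_2}{\sigma(G_2)}\frac{M_2}{\sigma(M_2)}=1.
\]
After multiplication by $\sigma(G_1)\sigma(G_2)$, this is an equation
\eqref{EQ:general} with $b\le2g^3$.

To check non-degeneracy, consider
\[
\sum_{i=1}^2\frac{G_iV_i}{\sigma(G_iV_i)}
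\prod_{\substack{p\in\mathcal S\\ p\mid M_i}}\left(1-\frac1p\right),
\]
and let $P$ be the largest prime of $\mathcal S$, say $P\mid M_1$. As before, the
first summand has $\ord_P<0$. Since $G_2V_2\parallel N$ and $\ord_PM>\ord_PN$,
\[
\ord_P\sigma(G_2V_2)\le\ord_P\sigma(N)=\ord_P(M+N)=\ord_PN=\ord_PG_2.
\]
So the second summand has $\ord_P\ge0$, and the sum is not $1$. As
$\omega(M_1M_2)\le K$, Theorem~\ref{Thm:general} gives
\[
\log(MN)<2\log g+C_04^{(1-\kappa)K}\log(4Kg^3)\le Cc^K\log(2g)
\]
for a suitable absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:perfect}]
The number $N$ solves \eqref{EQ:general} with $k=1$ and $b_1=b$. Let $N=UV$ with
$(U,V)=1$, and let $\mathcal S$ be a non-empty set of prime factors of $U$. Then
\[
\frac ba\frac V{\sigma(V)}\prod_{p\in\mathcal S}\left(1-\frac1p\right)
=\frac{\sigma(U)}U\prod_{p\in\mathcal S}\frac{p-1}p.
\]
Since $N$ is odd, the right-hand side has $\ord_2>0$, so it is not $1$. Thus the
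solution is non-degenerate, and Theorem~\ref{Thm:general} gives $N<(2b)^{Cc^K}$. For
a perfect number we have $b=2$, and the same theorem gives $N<2^{(4-\kappa)^K}$ for
large $K$. For the remaining $K$ we use \eqref{EQ:Nielsen} and enlarge $c<4$ as in
the proof of Theorem~\ref{Thm:main}.
\end{proof}

\end{document}
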